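# Private Confidence Balls, Tests and Quadratic Functionals for Smooth Densities by Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A private density estimate is of limited use until one knows how far it is from the truth. This article studies that question for Sobolev-smooth densities in dimension $d$ under central differential privacy, and makes two contributions. First, it determines the minimax rate of two-sample testing in $L^2$, which Kim and Schrab left open, and the minimax rate for the quadratic functional $\int f^2$. Second, it determines the optimal radius of private confidence balls that are honest at smoothness $\beta_0$ and shrink when the true smoothness $\beta$ is larger. Over Sobolev balls, the radius can match the private estimation rate exactly when $\beta\le2\beta_0$, at every privacy level. For rough densities with a known sup-norm bound, strong privacy *widens* this range to $\beta\le d$. The procedures build on the private projections and the privacy-aware Lepskii method of Lalanne and Gadat. They satisfy pure privacy, and the lower-bounds also cover concentrated and approximate privacy. No bound has a logarithmic gap.

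## 1. Introduction

Statistics computed on personal records can reveal those records (Dinur & Nissim, 2003). Differential privacy (Dwork et al., 2006) limits this leakage by randomizing what is published. The user of a private release then needs to know how accurate it is, and that information must be private too.

Suppose that a trusted curator with privacy budget $\varepsilon$ holds $n$ independent observations from a density $f$ of smoothness $\beta$ on the hypercube. Lalanne & Gadat (2024) showed that the optimal rate for learning $f$ in $L^2$ is
$$r(\beta):=n^{-\frac{\beta}{2\beta+d}}+(n\varepsilon)^{-\frac{\beta}{\beta+d}},\tag{1}$$
where $\varepsilon^2$ plays the role of their concentrated-privacy parameter $\rho$. Their estimator is a noisy Fourier projection, whose cut-off balances bias, sampling noise and privacy noise. When $\beta$ is unknown, a Lepskii rule with a privacy term in its penalty finds nearly the right cut-off.

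This article turns from learning to inference, and asks three questions.

- How close can two densities be and still be told apart privately?
- How accurately can $\int f^2$ be estimated privately?
- Can an adaptive private estimator come with a valid error bound of the size of its actual error?

All three concern a single $L^2$ norm. Releasing one norm costs much less privacy than releasing all the coefficients that make it up. We exploit this twice: to push the cut-off beyond the one used for learning, and to make the comparisons of the Lepskii rule cheap.

### 1.1. Related work

**Table 1.** Comparison with earlier work.

| Work | Privacy | Task | Result |
|---|---|---|---|
| Robins & van der Vaart (2006); Bull & Nickl (2013) | None | Confidence balls | Adaptation for $\beta\le2\beta_0$ |
| Khan & Randrianarisoa (2026) | Local, non-interactive | Confidence balls | Adaptation for $\beta\le4\beta_0/3$ |
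| Butucea et al. (2023) | Local | $\int f^2$, $d=1$ | Elbow at $3/4$, or at $1/2$ with interaction |
| Kim & Schrab (2023) | Central | $L^2$ testing | Upper-bound (2) |
| Lalanne & Gadat (2024) | Central | Learning $f$ | $\Theta(r(\beta))$ |
| **This work** | Central | Testing, $\int f^2$, confidence balls | Matching bounds (Sections 4 to 6) |

**Unconstrained inference.** Without privacy, the $L^2$ testing rate is $n^{-2\beta/(4\beta+d)}$ (Ingster, 1993). The functional $\int f^2$ can be estimated at rate $n^{-1/2}$ exactly when $\beta\ge d/4$ (Bickel & Ritov, 1988; Laurent, 1996). Honest $L^2$ confidence balls adapt up to twice the minimal smoothness (Robins & van der Vaart, 2006; Bull & Nickl, 2013). From these last works we borrow the plan of estimating the error of an adaptive estimator on fresh data.

**Testing with differential privacy.** Kim & Schrab (2023) consider bounded densities on $\mathbb R^d$ whose difference is Sobolev-smooth. Their kernel test detects an $L^2$ separation of order
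$$n^{-\frac{2\beta}{4\beta+d}}+(n^{3/2}\varepsilon)^{-\frac{\beta}{2\beta+d}}+(n\varepsilon)^{-\frac{2\beta}{2\beta+d}},\tag{2}$$
and they leave open whether the two privacy terms are optimal. Acharya et al. (2018) settled private identity testing of discrete distributions in $\ell_1$. Our lower-bounds use their coupling method, and the term in $n^2\varepsilon$ below is the smooth analogue of one of their terms. Kim (2026) obtains sharp and adaptive rates for smooth two-sample testing with binned statistics; to our knowledge, these concern Hölder classes and $L^1$ separation. Cai et al. (2024) treat federated testing in the white noise model.

**Lipschitz extensions.** Replacing a statistic by a less sensitive one that agrees with it on typical data is an established technique (Kasiviswanathan et al., 2013). For quadratic statistics, see Canonne et al. (2020), Narayanan (2022) and Chaudhuri et al. (2024). Our extension is of Huber type.

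**Adaptive estimation.** Our selection rule follows Lepskii (1991), with the privacy-aware penalty of Lalanne & Gadat (2024). Cai et al. (2025) state a logarithmic price of adaptation for the expected risk in a federated model. The guarantee that we need holds in probability at a fixed level, and we prove it directly.

**Under local privacy.** Butucea et al. (2023) treat $\int f^2$, and Khan & Randrianarisoa (2026) treat confidence sets. We know of no earlier minimax result for either problem in the central model.

### 1.2. Contributions

**Confidence balls.** We find the optimal radius of an honest private ball for all $n$, $\varepsilon$, $\beta_0$ and $\beta$, with or without a sup-norm bound (Theorem 6.2). This gives the exact ranges of adaptation (Corollary 6.3).

**Testing.** We find the optimal $L^2$ separation (Theorems 4.2 and 5.1). The middle term of (2) can always be removed. For bounded densities, the last term is optimal exactly when $\beta\ge d/2$.

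**The quadratic functional.** We find its minimax rate over Sobolev balls (Theorems 4.3 and 5.1). Privacy creates a second elbow at $\beta=d/2$, where a factor $\sqrt{\log(n\varepsilon)}$ is necessary.

All guarantees hold in probability at a fixed level. One case is not settled: for $\int f^2$ with a sup-norm bound and $\beta\le d/2$, our upper-bound holds but we do not claim that it is sharp.

### 1.3. Notations

The sample space is $\mathbb T^d$, the hypercube with periodic boundary conditions. The results on tests and distances also hold on $\mathbb R^d$. Functions are real-valued, and $\|\cdot\|$ is the $L^2$ norm. With $\mathcal F$ the Fourier transform, we set
$$\|h\|_{H^\beta}^2:=\int(1+|k|^2)^\beta|\mathcal Fh(k)|^2\,dk,$$
where the integral is a sum over $\mathbb Z^d$ in the periodic case.

We fix known constants $L>1$, $A\in(1,\infty]$ and $\alpha\in(0,1/10]$. The set $\mathcal D$ consists of the densities with $\|f\|\le L$ and $\|f\|_\infty\le A$. On $\mathbb T^d$, we define
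$$\Sigma(\beta):=\{f\in\mathcal D:\|f\|_{H^\beta}\le L\},$$
and on either space,
$$\mathcal P(\beta):=\{(f,g)\in\mathcal D^2:\|f-g\|_{H^\beta}\le L\}.$$

We assume throughout that $1/n\le\varepsilon\le1$. The constants $c$ and $C$, and those hidden in $\lesssim$ and $\asymp$, depend only on $d$, $L$, $A$, $\alpha$ and the smoothness indices. Each occurrence of $\mathrm{Lap}(s)$ is an independent Laplace variable of scale $s$.

## 2. Differential privacy

Two datasets are neighbors if their Hamming distance $d_{\rm ham}$ is at most one. In two-sample problems, the dataset consists of both samples.

**Definition 2.1.** A mechanism $\mathcal M$ is $\varepsilon$-DP if $\mathbb P(\mathcal M(\mathbf X)\in E)\le e^\varepsilon\,\mathbb P(\mathcal M(\mathbf X')\in E)$ for all neighbors $\mathbf X,\mathbf X'$ and all events $E$. It is *$\varepsilon$-stable* if $\mathrm{TV}(\mathcal M(\mathbf X),\mathcal M(\mathbf X'))\le\varepsilon$ for all neighbors.

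Our procedures are $\varepsilon$-DP, hence $\varepsilon^2/2$-zCDP (Bun & Steinke, 2016). Our lower-bounds hold for all $\varepsilon$-stable mechanisms. These include the $\varepsilon^2/2$-zCDP mechanisms, by Pinsker's inequality, and the $(\varepsilon,\delta)$-DP mechanisms with $\delta\le\varepsilon/2$. The rates are therefore the same under the three notions.

**Lemma 2.2** (Laplace mechanism and composition; Dwork & Roth, 2014). *If a vector statistic changes by at most $s$ in $\ell_1$ between neighbors, adding $\mathrm{Lap}(s/\varepsilon)$ to each coordinate is $\varepsilon$-DP. Budgets add up under adaptive composition, and post-processing is free. Adaptively chosen $\varepsilon$-DP mechanisms that read disjoint, fixed parts of the dataset are jointly $\varepsilon$-DP.*

**Lemma 2.3** (Couplings). *Let $\mathcal M$ be $\varepsilon$-stable, and let $(\mathbf X,\mathbf X')$ be a coupling of two laws $P$ and $Q$ on datasets. The two output laws are within total variation distance $\min\{\mathrm{TV}(P,Q),\ \varepsilon\,\mathbb E\,d_{\rm ham}(\mathbf X,\mathbf X')\}$.*

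*Proof.* The first bound is data processing. For the second, change the records one at a time and average over the coupling. ∎

## 3. (Private) projection statistics

We observe independent samples $X_1,\dots,X_n\sim f$ and $Y_1,\dots,Y_n\sim g$, with $f,g\in\mathcal D$.

### 3.1. Explicit construction

For an integer $M\ge1$, let $S_M$ be the space of $L^2$ functions with spectrum in $[-M,M]^d$. Let $\Pi_M$ be the orthogonal projection onto $S_M$, and let $\Phi$ be its convolution kernel. Put $K=K_M:=\Phi(0)$, which equals $(2M+1)^d$ on $\mathbb T^d$ and $(2M)^d$ on $\mathbb R^d$. For $h\in S_M$ and $v\in H^\beta$,
$$\langle h,\Phi(\cdot-x)\rangle=h(x),\qquad \|\Phi\|^2=\|\Phi\|_\infty=K,\qquad \|h\|_\infty\le\sqrt K\|h\|,\qquad \|v-\Pi_Mv\|\le M^{-\beta}\|v\|_{H^\beta}.\tag{3}$$
The projection estimator of $f$ is $\tilde f_M:=\frac1n\sum_j\Phi(\cdot-X_j)$, and $\tilde g_M$ is defined likewise.

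The squared norm of $\tilde f_M$ is too sensitive on worst-case data. For $y\in S_M$ and $\tau>0$, we use instead
$$H_\tau(y):=\sup\big\{2\langle h,y\rangle-\|h\|^2:\ h\in S_M,\ \|h\|_\infty\le\tau\big\}.$$
Since $2\langle h,y\rangle-\|h\|^2=\|y\|^2-\|y-h\|^2$, we have $0\le H_\tau(y)\le\|y\|^2$, and $H_\tau(y)=\|y\|^2$ when $\|y\|_\infty\le\tau$.

The right $\tau$ depends on the unknown distance between $f$ and $g$, so we select it by a penalized minimization. Let $t_0:=C_0K^{1/4}/\sqrt n$ for a large constant $C_0$, and define
$$D:=\inf_{t\ge t_0}\left\{\frac{H_{3t\sqrt K}(\tilde f_M-\tilde g_M)-2K/n}{2t}+\frac t2\right\}.\tag{4}$$

### 3.2. General utility

Write $\xi:=\tilde f_M-\Pi_Mf$ and $\xi':=\tilde g_M-\Pi_Mg$.

**Lemma 3.1** (Sampling noise).

1. *$\mathbb E\big|\|\xi\|^2-K/n\big|\le5L^2\sqrt K/n$ and $\mathbb E\langle\xi,\xi'\rangle^2\le L^2K/n^2$.*
2. *For $h\in S_M$, $\mathbb E\langle\xi,h\rangle^2\le L\|h\|_4^2/n\le L\sqrt K\|h\|^2/n$.*
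3. *If $M\le n^{2/(4\beta+d)}$ for some $\beta>0$, then $\mathbb E\|\xi\|_\infty\lesssim K^{3/4}/\sqrt n$.*

*Proof.* See Appendix A.1. ∎

**Lemma 3.2** (Utility of $D$). *If $M\le n^{2/(4\beta+d)}$ and $C_0$ is large enough, then $\big|D-\|\Pi_M(f-g)\|\big|\le2t_0$ with probability at least $1-\alpha/2$.*

*Proof.* See Appendix A.2. ∎

### 3.3. Privacy guarantees

**Lemma 3.3** (Sensitivities). *Between neighboring datasets, $H_\tau(\tilde f_M)$ and $H_\tau(\tilde f_M-\tilde g_M)$ change by at most $4\tau/n$, and $D$ changes by at most $6\sqrt K/n$.*

*Proof.* By (3), $\langle h,\tilde f_M\rangle=\frac1n\sum_jh(X_j)$, which changes by at most $2\tau/n$ when $\|h\|_\infty\le\tau$. The same holds for $\tilde g_M$. Suprema and infima preserve such bounds. Each bracket in (4) therefore changes by at most $4\cdot3t\sqrt K/(2tn)=6\sqrt K/n$. ∎

### 3.4. The case of bounded densities

When $A<\infty$, a projection on histograms does better for rough densities.

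**Proposition 3.4.** *Let $A<\infty$, $M\ge1$ and*
$$v_M^2:=\frac{M^{d/2}}n+\frac{M^d}{n^2\varepsilon}+\frac1{n\varepsilon}.$$
*There is an $\varepsilon$-DP statistic $\hat D\ge0$ with the following property. For all $f,g\in\mathcal D$, writing $\Delta=f-g$, with probability at least $1-\alpha$,*
$$\|\Delta\|\lesssim\hat D+\|\Delta-\Pi_M\Delta\|+v_M\qquad\text{and}\qquad\hat D\lesssim\|\Delta\|+v_M.$$

*Proof.* See Appendix A.3. ∎

## 4. Upper-bounds in Sobolev spaces

### 4.1. Distances and tests

The relevant rate is
$$\psi(\beta):=\begin{cases}n^{-\frac{2\beta}{4\beta+d}}+(n\varepsilon)^{-\frac{2\beta}{2\beta+d}}=r(2\beta)&\text{if }A=\infty\text{ or }\beta\ge d/2,\\[4pt] n^{-\frac{2\beta}{4\beta+d}}+(n^2\varepsilon)^{-\frac{\beta}{2\beta+d}}+(n\varepsilon)^{-\frac12}&\text{if }A<\infty\text{ and }\beta<d/2.\end{cases}$$
We call these the *regular* case and the *bounded rough* case.

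**Theorem 4.1** (Private distance). *For each $\beta>0$, there are a cut-off $M$ with $M^{-\beta}\lesssim\psi(\beta)$ and an $\varepsilon$-DP statistic $\hat D\ge0$ with the following property. For all $f,g\in\mathcal D$, writing $\Delta=f-g$, with probability at least $1-\alpha$,*
$$\|\Delta\|\le C\big(\hat D+\|\Delta-\Pi_M\Delta\|+\psi(\beta)\big)\qquad\text{and}\qquad\hat D\le C\big(\|\Delta\|+\psi(\beta)\big).\tag{5}$$
*In the regular case, if $(f,g)\in\mathcal P(\beta)$, we also have $\big|\hat D-\|\Delta\|\big|\lesssim\psi(\beta)$ on the same event.*

*Proof.* See Appendix B.1. ∎

**Theorem 4.2** (Two-sample testing). *For each $\beta>0$, there is an $\varepsilon$-DP test with the following two properties.*

1. *It rejects with probability at most $\alpha$ whenever the two samples have the same law, whatever that law is.*
2. *It rejects with probability at least $1-\alpha$ at every $(f,g)\in\mathcal P(\beta)$ with $\|f-g\|\ge C\psi(\beta)$.*

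*Proof.* See Appendix B.2. ∎

Simulating the second sample gives a goodness-of-fit test with the same rate.

### 4.2. The quadratic functional

Define
$$\varphi(\beta):=n^{-\frac12}+n^{-\frac{4\beta}{4\beta+d}}+\begin{cases}(n\varepsilon)^{-\frac{4\beta}{2\beta+d}}&\text{if }\beta<d/2,\\[2pt] \sqrt{\log(en\varepsilon)}\,/(n\varepsilon)&\text{if }\beta=d/2,\\[2pt] 1/(n\varepsilon)&\text{if }\beta>d/2.\end{cases}$$

**Theorem 4.3** (Upper-bound for $\int f^2$). *For each $\beta>0$, there is an $\varepsilon$-DP estimator $\hat Q$ such that, for all $f\in\Sigma(\beta)$, we have $\big|\hat Q-\int f^2\big|\lesssim\varphi(\beta)$ with probability at least $1-\alpha$.*

*Proof.* See Appendix B.3. ∎

## 5. Lower-bounds and minimax optimality

### 5.1. Quantitative lower-bound

**Theorem 5.1.** *For each $\beta>0$, there is $c>0$ such that the following hold for $\varepsilon$-stable mechanisms.*

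1. *Suppose that a test rejects with probability at most $1/10$ when $f$ and $g$ are both uniform on the unit cube. Then it rejects with probability at most $1/5$ at some $(f,g)\in\mathcal P(\beta)$ with $\|f-g\|\ge c\psi(\beta)$.*
2. *Every estimator of $\|f-g\|$ errs by at least $c\psi(\beta)$, with probability at least $2/5$, at some $(f,g)\in\mathcal P(\beta)$.*
3. *If $A=\infty$ or $\beta>d/2$, every estimator of $\int f^2$ errs by at least $c\varphi(\beta)$, with probability at least $2/5$, at some $f\in\Sigma(\beta)$.*

*Proof.* See Appendix C. ∎

### 5.2. Qualitative implications

- **The privacy parameter $\varepsilon$.** In the regular case, privacy is free for testing exactly when $\varepsilon\gtrsim n^{-2\beta/(4\beta+d)}$. The bound (2) is polynomially suboptimal when $\varepsilon=n^{-a}$ with $\frac{4\beta-d}{8\beta+2d}<a<\frac12$.
- **The smoothness $\beta$.** In the regular case, testing at smoothness $\beta$ has the same rate as learning at smoothness $2\beta$. This identity is classical without privacy, and it turns out to hold for every $\varepsilon$.
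- **The dimension $d$.** The sampling cost of $\int f^2$ becomes parametric at $\beta=d/4$, but its privacy cost does so only beyond $\beta=d/2$. Below that threshold, the class contains tall spikes that carry too few observations for a private mechanism to see.

## 6. Adaptivity

We now work on $\mathbb T^d$ and fix a minimal smoothness $\beta_0>0$. A ball with center $\hat g$ and radius $\hat R$ is *honest* if $\mathbb P_f(\|f-\hat g\|\le\hat R)\ge1-\alpha$ for every $f\in\Sigma(\beta_0)$. It *adapts to $\beta$* if $\hat R\lesssim r(\beta)$ with probability at least $1-\alpha$, uniformly over $\Sigma(\beta)$.

### 6.1. A first candidate

One could center the ball at the adaptive estimator of Lalanne & Gadat (2024), and take its penalty as the radius. Two difficulties arise. The penalty does not see the bias hidden at finer scales, so coverage is not guaranteed. Moreover, their rule releases a full estimator at every cut-off, which divides the budget by a logarithm.

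Theorem 4.1 will remove the first difficulty. For the second, observe that the rule needs only *norms* of differences. Such a norm has sensitivity of order $\sqrt K/n$, whereas the privacy part of the penalty is $K/(n\varepsilon)$. The comparisons can therefore run on geometrically decreasing budgets.

### 6.2. A privacy-aware Lepskii rule for the center

Let $J:=\lceil d^{-1}\log_2n\rceil$, and abbreviate $K_{2^j}$ to $K^{(j)}$. For a large constant $C_1$, define the penalties and the noisy comparisons by
$$\Lambda_j:=C_1\left(\sqrt{\frac{K^{(j)}}n}+\frac{K^{(j)}}{n\varepsilon}\right),\qquad \hat G_j:=\|\tilde f_{2^j}-\tilde f_{2^{j-1}}\|+\mathrm{Lap}\left(\frac{24\cdot2^{j/4}\sqrt{K^{(j)}}}{n\varepsilon}\right).$$
Select
$$\hat\jmath:=\max\big(\{0\}\cup\{1\le j\le J:\hat G_j>2\Lambda_j\}\big),\qquad \hat M:=2^{\hat\jmath}.$$

Only one projection is then released. Let $W$ be the de la Vallée Poussin kernel of order $\hat M$ (Fact E.4), and let $\Gamma$ be the regular grid with $4\hat M+1$ points per axis. Let $\check f\in S_{2\hat M}$ interpolate the values
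$$\frac1n\sum_{i=1}^nW(z-X_i)+\mathrm{Lap}\left(\frac{4\cdot3^d|\Gamma|}{n\varepsilon}\right),\qquad z\in\Gamma.$$
The center $\hat g$ is the $L^2$ projection of $\check f$ onto the closed convex set $\mathcal D$.

**Proposition 6.1.** *The center $\hat g$ is $\varepsilon$-DP. For every $\beta>0$ and $f\in\Sigma(\beta)$, we have $\|\hat g-f\|\lesssim r(\beta)$ with probability at least $1-\alpha$.*

*Proof.* See Appendix D.1. ∎

### 6.3. Honest and adaptive balls

Given $2n$ observations, compute $\hat g$ from the first $n$. Apply Theorem 4.1, at smoothness $\beta_0$, to the last $n$ observations and to $n$ points simulated from $\hat g$. Run both steps at level $\alpha/2$. With the $M$ and $C$ of that theorem, set
$$\hat R:=C\big(\hat D+\|\hat g-\Pi_M\hat g\|+LM^{-\beta_0}+\psi(\beta_0)\big).$$

**Theorem 6.2** (Optimal radius).

1. *The ball $(\hat g,\hat R)$ is $\varepsilon$-DP and honest. For every $\beta\ge\beta_0$ and $f\in\Sigma(\beta)$, with probability at least $1-\alpha$,*
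$$\hat R\lesssim r(\beta)+\psi(\beta_0).$$
2. *For every honest $\varepsilon$-stable ball based on $2n$ observations and every $\beta\ge\beta_0$, there is $f\in\Sigma(\beta)$ at which $\hat R\ge c\,(r(\beta)+\psi(\beta_0))$ with probability at least $1/5$.*

*Proof.* See Appendix D.2. ∎

**Corollary 6.3** (Ranges of adaptation). *Let $n\varepsilon\to\infty$ and $\beta\ge\beta_0$.*

1. *If $A=\infty$ or $\beta_0\ge d/2$, an honest private ball can adapt to $\beta$ if and only if $\beta\le2\beta_0$.*
2. *If $A<\infty$, $\beta_0<d/2$ and $n\varepsilon\le n^{\beta_0/d}$, it can do so if and only if $\beta\le d$.*

*In each case, one ball adapts to the whole range.*

*Proof.* See Appendix D.3. ∎

**Comments.** Non-interactive local privacy shrinks the range of adaptation, whereas central privacy preserves it or widens it. The widening does not mean that privacy makes the balls smaller. It means that privacy slows down learning more than it slows down the measurement of the error.

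## Impact Statement

This work is theoretical. Valid error bounds may help the users of private releases avoid conclusions that the released data do not support.

## A. Proofs of Section 3

### A.1. Proof of Lemma 3.1

Write $\xi=\frac1n\sum_jw_j$, where $w_j:=\Phi(\cdot-X_j)-\Pi_Mf$.

**Item 1.** We have $\|w_j\|^2=K-2\Pi_Mf(X_j)+\|\Pi_Mf\|^2$. By Cauchy–Schwarz, $\mathbb E\big|\|w_j\|^2-K\big|\le3L^2$.

For $i\ne j$, the variable $\langle w_i,w_j\rangle$ is $\Phi(X_i-X_j)$ centered in each argument. These variables are uncorrelated across distinct unordered pairs, and Young's inequality gives
$$\mathbb E\langle w_i,w_j\rangle^2\le\mathbb E\,\Phi(X_i-X_j)^2=\langle f,\Phi^2*f\rangle\le KL^2.$$
Therefore
$$\mathbb E\big|\|\xi\|^2-K/n\big|\le\frac{3L^2}n+\frac{L\sqrt{2K}}n\le\frac{5L^2\sqrt K}n.$$
The same argument with the pairs $(X_i,Y_j)$ bounds $\mathbb E\langle\xi,\xi'\rangle^2$.

**Item 2.** We have $\mathbb E\langle\xi,h\rangle^2\le\frac1n\int h^2f\le L\|h\|_4^2/n$. By (3), $\|h\|_4^2\le\|h\|_\infty\|h\|\le\sqrt K\|h\|^2$.

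**Item 3.** Fix an even integer $q\ge\max\{4,(4\beta+d)/(2\beta)\}$. By (3) and Young's inequality,
$$\|\Phi^2*f\|\le KL,\qquad\|\Phi^2*f\|_\infty\le\|\Phi\|_4^2L\le K^{3/2}L,\qquad\|\Phi\|_q^q\le K^{q-1}.$$
Apply Rosenthal's inequality (Fact E.1) to $\xi(x)$, and integrate in $x$:
$$\mathbb E\|\xi\|_q^q\lesssim n^{-q/2}\int(\Phi^2*f)^{q/2}+n^{1-q}\|\Phi\|_q^q\lesssim n^{-q/2}K^{3q/4-1}+n^{1-q}K^{q-1}.$$
Since $\xi^{q/2}\in S_{qM/2}$, (3) gives $\|\xi\|_\infty^q\le K_{qM/2}\|\xi\|_q^q\lesssim K\|\xi\|_q^q$. Hence
$$\mathbb E\|\xi\|_\infty\lesssim\frac{K^{3/4}}{\sqrt n}\Big(1+K^{1/4}n^{\frac1q-\frac12}\Big).$$
Finally, $K^{1/4}\lesssim n^{\frac12-\frac{2\beta}{4\beta+d}}\le n^{\frac12-\frac1q}$, so the parenthesis is bounded. ∎

### A.2. Proof of Lemma 3.2

Write $\Pi_M(f-g)=\delta e$, where $\delta\ge0$ and $e\in S_M$ is a deterministic unit vector. Put $\zeta:=\xi-\xi'$, $\omega:=\langle\zeta,e\rangle$ and $y:=\tilde f_M-\tilde g_M=\delta e+\zeta$.

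By Lemma 3.1 and Markov's inequality, if $C_0$ is large, then with probability at least $1-\alpha/2$,
$$\|\zeta\|_\infty\le\sqrt Kt_0,\qquad\big|\|\zeta\|^2-2K/n\big|\le t_0^2,\qquad|\omega|\le t_0.$$
We work on this event.

**Upper-bound.** Take $t=\delta+t_0$. Then
$$H_{3t\sqrt K}(y)\le\|y\|^2=\delta^2+2\delta\omega+\|\zeta\|^2\le t^2+2K/n,$$
so $D\le\delta+t_0$.

**Lower-bound.** Fix $t\ge t_0$. Put $\zeta_\perp:=\zeta-\omega e$ and $z:=\delta+\omega$, so that $y=\zeta_\perp+ze$. Let $s$ be $z$ clipped to $[-t,t]$, and let $h:=\zeta_\perp+se=\zeta+(s-\omega)e$. By (3),
$$\|h\|_\infty\le\sqrt K(t_0+t+t_0)\le3t\sqrt K.$$
Whether or not $z$ is clipped, $2sz-s^2\ge2t|z|-t^2$. Consequently,
$$H_{3t\sqrt K}(y)\ge\|\zeta_\perp\|^2+2sz-s^2\ge2K/n-2t_0^2+2t|z|-t^2.$$
The bracket in (4) is therefore at least $|z|-t_0^2/t\ge\delta-2t_0$. ∎

### A.3. Proof of Proposition 3.4

If $n<2/\alpha$, then $v_M\gtrsim1$ and $\hat D=0$ works, because $\|\Delta\|\le2L$. Assume that $n\ge2/\alpha$.

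**Binning.** Partition the space into cubes $I_i$ of side $b:=1/(4dM)$. Let $P$ be the orthogonal projection onto functions that are constant on each cube. The use of bins at all smoothness levels follows Arias-Castro et al. (2018).

For $h\in S_M$, we have $\|\nabla h\|\le2\pi\sqrt dM\|h\|$, so Fact E.2 gives $\|h-Ph\|\le\|h\|/2$. Thus $\|P\Delta\|\ge\frac12\|\Pi_M\Delta\|-\|\Delta-\Pi_M\Delta\|$, and
$$\|\Delta\|\le2\|P\Delta\|+3\|\Delta-\Pi_M\Delta\|.\tag{6}$$

**Construction.** Let $\nu:=n/8$, $\lambda:=\nu Ab^d$ and $\tau:=\lceil4\lambda\rceil$. Draw four independent Poisson$(\nu)$ sizes, and use them to take two consecutive batches from each sample. If a sample is too short, output $0$. By Chebyshev's inequality, this has probability at most $1/n\le\alpha/2$.

Otherwise, consider the number of points of the first $X$-batch in $I_i$, minus that of the first $Y$-batch. Let $U_i$ be this difference clipped to $[-\tau,\tau]$. Define $U_i'$ likewise from the second batches, and set
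$$T:=\sum_iU_iU_i',\qquad\hat D^2:=\frac{(T+\mathrm{Lap}(2\tau/\varepsilon))_+}{\nu^2b^d}.$$
Replacing one record changes at most two of the factors, each by at most $1$. Thus $T$ changes by at most $2\tau$, and $\hat D$ is $\varepsilon$-DP.

**Mean.** For the analysis, extend both samples to infinite sequences. This changes the output only when a sample is too short. All counts are then independent Poisson variables, with means $a_i:=\nu\int_{I_i}f$ and $a_i':=\nu\int_{I_i}g$ in $[0,\lambda]$.

Let $Z$ be a difference of independent Poisson variables with means $a,a'\le\lambda$, and let $\chi(a,a')$ be the expectation of its clipped version. By symmetry, $\chi(a',a')=0$. By Markov's inequality,
$$\partial_a\chi(a,a')=\mathbb P(-\tau\le Z\le\tau-1)\in[1-2\lambda/\tau,\,1]\subset[\tfrac12,1].$$
Hence $\frac12|a_i-a_i'|\le|\mathbb EU_i|\le|a_i-a_i'|$. The mean $\mu:=\mathbb ET=\sum_i(\mathbb EU_i)^2$ therefore satisfies
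$$\tfrac14\|P\Delta\|^2\le\frac{\mu}{\nu^2b^d}\le\|P\Delta\|^2.$$

**Fluctuations.** Clipping is $1$-Lipschitz, so $s_i:=\operatorname{Var}U_i\le a_i+a_i'\le2\lambda$. It follows that
$$\operatorname{Var}T=\sum_i\big(s_i^2+2s_i(\mathbb EU_i)^2\big)\le4\lambda\nu+4\lambda\mu.$$
With probability at least $1-\alpha/2$, the noisy statistic thus differs from $\mu$ by at most
$$\mu/2+C\big(\sqrt{\lambda\nu}+\lambda+\tau/\varepsilon\big).$$
After division by $\nu^2b^d$, the second term is $\lesssim v_M^2$. We obtain
$$\tfrac18\|P\Delta\|^2-Cv_M^2\le\hat D^2\le\tfrac32\|\Delta\|^2+Cv_M^2,$$
and (6) concludes the proof. ∎

## B. Proofs of Section 4

### B.1. Proof of Theorem 4.1

In the regular case, take
$$M:=\Big\lfloor\min\big\{n^{\frac2{4\beta+d}},(n\varepsilon)^{\frac2{2\beta+d}}\big\}\Big\rfloor\ge1.$$
This choice gives
$$\frac{M^{d/4}}{\sqrt n}\le M^{-\beta},\qquad\frac{M^{d/2}}{n\varepsilon}\le M^{-\beta},\qquad M^{-\beta}\lesssim r(2\beta).\tag{7}$$
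Set $\hat D:=\big(D+\mathrm{Lap}(6\sqrt K/(n\varepsilon))\big)_+$, which is $\varepsilon$-DP by Lemma 3.3. By Lemma 3.2 and (7), with probability at least $1-\alpha$,
$$\big|\hat D-\|\Pi_M\Delta\|\big|\lesssim r(2\beta).$$
This proves (5). Together with (3), it also proves the last claim.

In the bounded rough case, apply Proposition 3.4 with
$$M:=\Big\lfloor\min\big\{n^{\frac2{4\beta+d}},(n^2\varepsilon)^{\frac1{2\beta+d}}\big\}\Big\rfloor.$$
Then $M^{-\beta}\lesssim\psi(\beta)$ and $v_M^2\le2M^{-2\beta}+(n\varepsilon)^{-1}\lesssim\psi(\beta)^2$. ∎

### B.2. Proof of Theorem 4.2

Let $B:=\lceil1/\alpha\rceil$ and $n':=\lfloor n/(2B+1)\rfloor$. If $n'\varepsilon<1$, then $\psi(\beta)\gtrsim1$. The alternative is then empty for large $C$, and we never reject.

Otherwise, form $2B+1$ disjoint blocks of size $n'$ from the first sample. Apply Theorem 4.1 at level $\alpha/(B+1)$, with independent randomness, as follows.

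- Compute $\hat D_0$ from one block and $Y_1,\dots,Y_{n'}$.
- Compute $\hat D_1,\dots,\hat D_B$ from the remaining blocks, taken in pairs.

Reject if $\hat D_0>\max_{l\ge1}\hat D_l$. Each record is read at most once, so the test is $\varepsilon$-DP.

If the samples have the same law, the $B+1$ statistics are i.i.d. The level is then at most $1/(B+1)\le\alpha$.

Now let $(f,g)\in\mathcal P(\beta)$. Replacing $n$ by $n'$ changes $\psi(\beta)$ by a constant factor only. By (5) and (3), with probability at least $1-\alpha$, we have $\hat D_l\lesssim\psi(\beta)$ for all $l\ge1$, and $\|f-g\|\lesssim\hat D_0+\psi(\beta)$. On this event, the test rejects once $\|f-g\|$ exceeds a large multiple of $\psi(\beta)$. ∎

### B.3. Proof of Theorem 4.3

Take $M$ as in (7), and put $s_M^2:=\sum_{|k|_\infty\le M}(1+|k|^2)^{-\beta}$. By Cauchy–Schwarz, $\|\Pi_Mf\|_\infty\le Ls_M$. Define
$$\tau:=Ls_M+\sqrt Kt_0,\qquad\hat Q:=H_\tau(\tilde f_M)-\frac Kn+\mathrm{Lap}\Big(\frac{4\tau}{n\varepsilon}\Big).$$
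This estimator is $\varepsilon$-DP by Lemma 3.3.

By Lemma 3.1, $\|\xi\|_\infty\le\sqrt Kt_0$ with probability at least $1-\alpha/2$ when $C_0$ is large. On this event, $H_\tau(\tilde f_M)=\|\tilde f_M\|^2$, so
$$\Big|\hat Q-\int f^2\Big|\le\|f-\Pi_Mf\|^2+\big|\|\xi\|^2-K/n\big|+2|\langle\xi,\Pi_Mf\rangle|+\big|\mathrm{Lap}(4\tau/(n\varepsilon))\big|.$$
We bound the expectation of each term on the right.

The first two are $\lesssim M^{-2\beta}$, by (3), Lemma 3.1 and (7).

For the third, Fact E.3 gives $\|\Pi_Mf\|_4\lesssim M^{(d/4-\beta)_+}$. By Lemma 3.1 and (7), its expectation is $\lesssim n^{-1/2}+M^{-2\beta}$.

For the fourth, (7) gives $\tau/(n\varepsilon)\lesssim s_M/(n\varepsilon)+M^{-2\beta}$. There are three cases.

- If $\beta<d/2$, then $s_M\lesssim M^{d/2-\beta}$, so $s_M/(n\varepsilon)\lesssim M^{-2\beta}$.
- If $\beta=d/2$, then $s_M^2\lesssim\log(eM)\le\log(en\varepsilon)$.
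- If $\beta>d/2$, then $s_M\lesssim1$.

Since $M^{-2\beta}\lesssim r(2\beta)^2\lesssim\varphi(\beta)$, Markov's inequality concludes the proof. ∎

## C. Proofs of Section 5

Let $u$ be the uniform density on the unit cube. Below, $\kappa>0$ is a small enough constant.

### C.1. Indistinguishable perturbations

Fix a nonzero smooth function $w$ with compact support in $(0,1)^d$, with $\int w=0$ and $|w|\le1$. For an integer $m\ge1$, split the cube into $m^d$ equal cells with lower corners $x_i$. For $\sigma\in\{\pm1\}^{m^d}$, set
$$v_\sigma:=a\sum_i\sigma_i\,w\big(m(\cdot-x_i)\big),\qquad a:=\kappa m^{-\beta}.\tag{8}$$
Then $\|v_\sigma\|=a\|w\|$ and $\|v_\sigma\|_\infty\le\kappa$. For an integer $p\ge\beta$, we have $\|v_\sigma\|_{H^p}\lesssim am^p$. Fact E.3 thus gives $\|v_\sigma\|_{H^\beta}\lesssim\kappa$.

**Lemma C.1.** *There is a finite set $\mathcal V$ of smooth functions, each with integral zero and compact support in $(0,1)^d$, that has the following properties.*

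1. *Every $v\in\mathcal V$ satisfies $u+v\in\mathcal D$, $\|v\|_{H^\beta}^2\le L^2-1$ and $\|v\|\ge c\psi(\beta)$.*
2. *For every $\varepsilon$-stable mechanism, the output laws under $u^{\otimes n}$ and under $|\mathcal V|^{-1}\sum_v(u+v)^{\otimes n}$ are within $1/10$ in total variation.*

*Proof.* We give a construction for each term of $\psi(\beta)$, and keep the one for the largest term. Put $\theta:=a^2\|w\|^2\le a^2$.

**The sampling term.** This is Ingster's argument. Use (8) with $m=\lceil n^{2/(4\beta+d)}\rceil$. The $\chi^2$ divergence of the mixture from $u^{\otimes n}$ satisfies
$$1+\chi^2=\mathbb E_{\sigma,\sigma'}\big(1+\langle v_\sigma,v_{\sigma'}\rangle\big)^n\le\cosh(n\theta/m^d)^{m^d}\le\exp\Big(\frac{n^2a^4}{2m^d}\Big)\le e^{\kappa^4/2}.$$
Lemma 2.3 and Fact E.5 give the claim.

**The term in $n^2\varepsilon$.** Use (8) with $m=\lceil(n^2\varepsilon)^{1/(2\beta+d)}\rceil$. Every cell has mass $m^{-d}$ under all the densities involved. We can therefore couple the two datasets so that each record falls in the same cell in both. Given these cell labels, distinct cells are independent under both laws.

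In a cell containing $N$ points, the $\chi^2$ divergence between the two conditional laws is
$$\tfrac12(1+\theta)^N+\tfrac12(1-\theta)^N-1.$$
This vanishes for $N\le1$. It is at most $\cosh(N\theta)-1\le(N\theta)^2$ when $N\theta\le1$. The total variation distance in that cell is thus at most $N\theta\,\mathbf 1_{N\ge2}$.

Couple each cell maximally. Since $N^2\mathbf 1_{N\ge2}\le2N(N-1)$,
$$\varepsilon\,\mathbb E\,d_{\rm ham}\le2\varepsilon\theta\sum_i\mathbb E\,N_i(N_i-1)\le\frac{2\varepsilon a^2n^2}{m^d}\le2\kappa^2.$$
Lemma 2.3 gives the claim.

**The term in $n\varepsilon$.** Let $\eta$ be a smooth density with compact support in $(0,1/2)^d$, and let $\eta'$ be its translate by $(1/2,\dots,1/2)$. For $b\in(0,1]$, take the single perturbation
$$v:=\frac{\kappa}{n\varepsilon}\big(b^{-d}\eta(\cdot/b)-\eta'\big).$$
Then $v\ge-C\kappa$ and $\mathrm{TV}(u,u+v)=\kappa/(n\varepsilon)$. Coupling the records one by one gives $\varepsilon\,\mathbb E\,d_{\rm ham}\le\kappa$. By scaling and Fact E.3,
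$$\|v\|\gtrsim\frac{\kappa b^{-d/2}}{n\varepsilon},\qquad\|v\|_{H^\beta}\lesssim\frac{\kappa b^{-\beta-d/2}}{n\varepsilon},\qquad\|v\|_\infty\lesssim\frac{\kappa b^{-d}}{n\varepsilon}.$$

In the regular case, take $b=(n\varepsilon)^{-2/(2\beta+d)}$. The three bounds become $\kappa b^\beta$, $\kappa$ and $\kappa b^{\beta-d/2}$. The last one is at most $\kappa$ if $\beta\ge d/2$, and is irrelevant if $A=\infty$.

In the bounded rough case, take $b=(n\varepsilon)^{-1/d}$. The three bounds become $\kappa(n\varepsilon)^{-1/2}$, $\kappa b^{d/2-\beta}\le\kappa$ and $\kappa$. ∎

### C.2. Proof of Theorem 5.1

Take $g=u$, and treat the second sample as internal randomness of the mechanism. Item 1 follows from Lemma C.1.

For the other items, we use the usual reduction to testing. Suppose that two mixtures give output laws within $1/10$, and that the target values under the first all exceed those under the second by at least $2s$. Then every estimator errs by at least $s$, with probability at least $9/20$, at some member of one of the mixtures. With Lemma C.1, this proves item 2.

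For item 3, note that $\int(u+v)^2=1+\|v\|^2$. Lemma C.1 therefore gives a lower-bound of order $r(2\beta)^2$. Two further bounds are needed.

**The parametric terms.** Let $t:=\max\{n^{-1/2},(n\varepsilon)^{-1}\}\le1$, and consider
$$f_0:=1+\kappa\cos(2\pi x_1),\qquad f_1:=1+\kappa(1+t)\cos(2\pi x_1).$$
Both belong to $\Sigma(\beta)$, and $\int f_1^2-\int f_0^2\ge\kappa^2t$. Moreover, $\mathrm{TV}(f_0,f_1)\le\kappa t$ and $\chi^2(f_1\|f_0)\le\kappa^2t^2$.

If $t=(n\varepsilon)^{-1}$, use the coupling bound of Lemma 2.3. Otherwise, use its first bound with Fact E.5. In both cases, the output laws are within $1/10$.

**The logarithm at $\beta=d/2$.** Here $A=\infty$. Let $\ell\ge1$ be the smallest integer with $2^{\ell d}\ge n\varepsilon$. Using the Fejér kernels of Fact E.4, define
$$e_j:=2^{-jd}\big(F_{2^j}^{\otimes d}-1\big),\qquad G:=\sum_{j=1}^\ell e_j,\qquad f_0:=1+\frac{\kappa G}{\sqrt\ell},\qquad f_1:=f_0+\kappa e_\ell.$$
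The functions $G$ and $e_\ell$ have integral zero and are bounded below by $-1$. The Fourier coefficients of $G$ vanish for $|k|_\infty\ge2^\ell$, and lie in $[0,2|k|_\infty^{-d}]$ for $k\ne0$. Hence $\|G\|_{H^{d/2}}^2\lesssim\ell$. Similarly, $\|e_\ell\|_{H^{d/2}}\lesssim1$. Thus $f_0,f_1\in\Sigma(d/2)$.

Since $\mathrm{TV}(f_0,f_1)\le\kappa2^{-\ell d}\le\kappa/(n\varepsilon)$, the output laws are within $\kappa$ by Lemma 2.3.

The Fourier coefficients of $F_m$ are nonnegative and nondecreasing in $m$. For $j\le\ell$, Fact E.4 therefore gives
$$\langle e_j,e_\ell\rangle\ge2^{-(j+\ell)d}\big\|F_{2^j}^{\otimes d}-1\big\|^2\gtrsim2^{-\ell d}.$$
Consequently,
$$\int f_1^2-\int f_0^2\ge\frac{2\kappa^2\langle G,e_\ell\rangle}{\sqrt\ell}\gtrsim\sqrt\ell\,2^{-\ell d}\gtrsim\frac{\sqrt{\log(en\varepsilon)}}{n\varepsilon}.$$

These bounds cover every term of $\varphi(\beta)$. ∎

## D. Proofs of Section 6

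### D.1. Proof of Proposition 6.1

**Privacy.** By (3), the norm in $\hat G_j$ has sensitivity at most $2\sqrt{K^{(j)}}/n$. Releasing $\hat G_j$ thus costs $2^{-j/4}\varepsilon/12$, and these costs sum to less than $\varepsilon/2$. Given $\hat M$, the grid values have $\ell_1$ sensitivity at most $2\cdot3^d|\Gamma|/n$, by Fact E.4. They cost another $\varepsilon/2$.

**A good event.** Let $\xi_j:=\tilde f_{2^j}-\Pi_{2^j}f$. By Lemma 3.1 and Markov's inequality, for $C_1\ge4$,
$$\mathbb P(\|\xi_j\|>\Lambda_j/2)\lesssim C_1^{-2}\big(K^{(j)}\big)^{-1/2}.$$
The noise in $\hat G_j$ exceeds $\Lambda_j/2$ in absolute value with probability $\lesssim C_1^{-1}2^{j/4}(K^{(j)})^{-1/2}$.

Both bounds are summable in $j$, because $K^{(j)}\ge2^j$. For large $C_1$, with probability at least $1-\alpha/2$, none of these events occurs for $j\le J+1$.

Put $B_j:=\|(\Pi_{2^j}-\Pi_{2^{j-1}})f\|$. Since $\xi_j-\xi_{j-1}$ is an orthogonal projection of $\xi_j$, on the good event we have
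$$|\hat G_j-B_j|\le\Lambda_j\qquad(1\le j\le J).$$

**The selected cut-off.** Let $x:=\min\{n^{1/(2\beta+d)},(n\varepsilon)^{1/(\beta+d)}\}\ge1$, so that $x^{-\beta}\asymp r(\beta)$.

- If $2^j\le x$, then $\Lambda_j\lesssim(2^j/x)^{d/2}x^{-\beta}$.
- If $2^j>x$, then (3) gives $B_j\lesssim(x/2^j)^\beta x^{-\beta}$.

Summing the two geometric series yields
$$\Lambda_0+\sum_{j\ge1}\min\{\Lambda_j,B_j\}\lesssim r(\beta).\tag{9}$$
If $\hat\jmath\ge1$, then $B_{\hat\jmath}>\Lambda_{\hat\jmath}$. In all cases, (9) thus gives $\Lambda_{\hat\jmath}\lesssim r(\beta)$. For $\hat\jmath<j\le J$, we have $B_j\le3\Lambda_j$, and hence
$$\|f-\Pi_{\hat M}f\|\le3\sum_{j\ge1}\min\{\Lambda_j,B_j\}+L2^{-J\beta}\lesssim r(\beta).$$

**The released projection.** Write
$$\check f-f=(W*f-f)+W*\xi_{\hat\jmath+1}+Z,$$
where $Z$ interpolates the Laplace noise. By Fact E.4, the first term has norm at most $\|f-\Pi_{\hat M}f\|$. The second has norm at most $\|\xi_{\hat\jmath+1}\|\lesssim\Lambda_{\hat\jmath}$.

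The discrete Parseval identity gives $\|Z\|^2=|\Gamma|^{-1}\sum_{z\in\Gamma}Z(z)^2$. Hence $\mathbb E(\|Z\|^2\mid\hat\jmath)\lesssim\Lambda_{\hat\jmath}^2$, and $\|Z\|\lesssim\Lambda_{\hat\jmath}$ with probability at least $1-\alpha/2$.

Finally, $f\in\mathcal D$, so projecting onto $\mathcal D$ does not increase the error. ∎

### D.2. Proof of Theorem 6.2

**Item 1.** The two steps read disjoint halves of the data, so the ball is $\varepsilon$-DP.

Condition on $\hat g\in\mathcal D$, and put $\Delta=f-\hat g$. For $f\in\Sigma(\beta_0)$, (3) gives
$$\|\Delta-\Pi_M\Delta\|\le LM^{-\beta_0}+\|\hat g-\Pi_M\hat g\|.$$
The first inequality of (5) then yields honesty.

For the size of the ball, note that $\|\hat g-\Pi_M\hat g\|\le\|\Delta\|+LM^{-\beta_0}$. The second inequality of (5) gives $\hat R\lesssim\|\Delta\|+\psi(\beta_0)$, and Proposition 6.1 bounds $\|\Delta\|$.

**Item 2.** Replacing $n$ by $2n$ changes the rates only by constants, so we write the proof for $n$ observations. We treat the two terms separately.

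*The term $\psi(\beta_0)$.* Apply Lemma C.1 at smoothness $\beta_0$. Let $E$ be the event that the ball contains $u$ and that $\hat R<c\psi(\beta_0)/2$. On $E$, the ball contains no $u+v$ with $v\in\mathcal V$.

Honesty gives $\mathbb P_{u+v}(E)\le\alpha$ for every $v\in\mathcal V$, and hence $\mathbb P_u(E)\le\alpha+1/10$. By honesty at $u$,
$$\mathbb P_u\big(\hat R\ge c\psi(\beta_0)/2\big)\ge1-2\alpha-1/10\ge7/10.$$
The density $u$ belongs to $\Sigma(\beta)$.

*The term $r(\beta)$.* This is the private Assouad argument of Lalanne & Gadat (2024), carried out in probability. Use (8) with $m=\lceil x\rceil$, where $x$ is as in Appendix D.1. Then $a\asymp r(\beta)$ and $f_\sigma:=u+v_\sigma\in\Sigma(\beta)$.

If $\sigma$ and $\sigma'$ differ in one coordinate, then
$$\mathrm{TV}(f_\sigma,f_{\sigma'})\le a/m^d,\qquad\chi^2(f_\sigma\|f_{\sigma'})\le8a^2/m^d.$$
By the choice of $m$, either $\varepsilon na/m^d\le\kappa$ or $na^2/m^d\le\kappa^2$. By Lemma 2.3 and Fact E.5, the two output laws are within $1/10$.

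Let $f_{\hat\sigma}$ be a member of the family closest to $\hat g$. By Assouad's lemma, some $\sigma$ satisfies $\mathbb E_\sigma d_{\rm ham}(\hat\sigma,\sigma)\ge0.45\,m^d$. Since $d_{\rm ham}\le m^d$, it follows that $d_{\rm ham}(\hat\sigma,\sigma)\ge m^d/8$ with probability at least $0.325$. On that event,
$$\|\hat g-f_\sigma\|\ge\tfrac12\|f_{\hat\sigma}-f_\sigma\|\ge a\|w\|/\sqrt8.$$
By honesty, $\hat R\ge a\|w\|/\sqrt8$ with probability at least $0.325-\alpha>1/5$. ∎

### D.3. Proof of Corollary 6.3

By Theorem 6.2, adaptation to $\beta$ is possible exactly when $\psi(\beta_0)\lesssim r(\beta)$.

In the first case, $\psi(\beta_0)=r(2\beta_0)$. The function $r$ is nonincreasing, and $r(\beta)/r(2\beta_0)\to0$ when $\beta>2\beta_0$.

In the second case, put $y:=n\varepsilon$, so that $n\ge y^{d/\beta_0}\ge y^2$. Then
$$n^{-\frac{2\beta_0}{4\beta_0+d}}\le y^{-2/3},\qquad(n^2\varepsilon)^{-\frac{\beta_0}{2\beta_0+d}}\le y^{-\frac{d+\beta_0}{2\beta_0+d}}\le y^{-1/2}.$$
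Hence $\psi(\beta_0)\asymp y^{-1/2}$. If $\beta\le d$, then $r(\beta)\ge y^{-1/2}$. If $\beta>d$, then $r(\beta)\le y^{-2/3}+y^{-\beta/(\beta+d)}=o(y^{-1/2})$. ∎

## E. Technical results

The following facts are classical.

**Fact E.1** (Rosenthal, 1970). For independent centered variables $Z_j$ and $q\ge2$,
$$\mathbb E\Big|\sum_jZ_j\Big|^q\le C_q\Big\{\Big(\sum_j\mathbb EZ_j^2\Big)^{q/2}+\sum_j\mathbb E|Z_j|^q\Big\}.$$

**Fact E.2** (Poincaré's inequality). If $h$ has mean $\bar h$ on a cube $I$ of side $b$, then $\int_I(h-\bar h)^2\le(b/\pi)^2\int_I|\nabla h|^2$.

**Fact E.3** (Sobolev norms). On $\mathbb T^d$, we have $\|h\|_4\lesssim\|h\|_{H^{d/4}}$. On both spaces, for an integer $p\ge\beta$,
$$\|h\|_{H^\beta}\le\|h\|^{1-\beta/p}\|h\|_{H^p}^{\beta/p},\qquad\|h\|_{H^p}^2\asymp\sum_{|\gamma|\le p}\|\partial^\gamma h\|^2.$$

**Fact E.4** (Trigonometric kernels). The Fejér kernel $F_m$ is the probability density on $\mathbb T$ with Fourier coefficients $(1-|k|/m)_+$. It satisfies $\|F_m\|^2=(2m^2+1)/(3m)$, so $\|F_m^{\otimes d}-1\|^2\ge\frac13(2m/3)^d$ for $m\ge2$.

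The de la Vallée Poussin kernel of order $M$ is $W:=(2F_{2M}-F_M)^{\otimes d}\in S_{2M}$. Its Fourier coefficients lie in $[0,1]$ and equal $1$ on $[-M,M]^d$. Any translate of $F_M$ or $F_{2M}$ averages to $1$ over $4M+1$ equally spaced points. Hence $\sum_{z\in\Gamma}|W(z-x)|\le3^d|\Gamma|$ for every $x$.

**Fact E.5** (Divergences and Assouad's lemma; Tsybakov, 2009). We have $\mathrm{TV}\le\frac12\sqrt{\chi^2}$ and $1+\chi^2(P^{\otimes n}\|Q^{\otimes n})=(1+\chi^2(P\|Q))^n$. Let $(P_\sigma)$ be indexed by $\{\pm1\}^N$, with $\mathrm{TV}(P_\sigma,P_{\sigma'})\le\gamma$ whenever $\sigma$ and $\sigma'$ differ in one coordinate. Then every estimator $\hat\sigma$ satisfies $\max_\sigma\mathbb E_\sigma d_{\rm ham}(\hat\sigma,\sigma)\ge N(1-\gamma)/2$.
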